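\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ab}{\alpha_{\rm b}}
\newcommand{\ap}{\alpha_{\rm p}}
\newcommand{\ac}{\alpha_{\rm c}}
\newcommand{\mb}{\mu^{\rm b}_d}
\newcommand{\mpp}{\mu^{\rm p}_d}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title[Lost patterns in modern Hopfield networks]{Exact capacity and Poisson approximation of lost patterns in modern Hopfield networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

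\begin{abstract}
We determine, at every temperature, how many independent Gaussian patterns a modern Hopfield network can store without losing any of them.
The exponential rate equals the lower bound of Lucibello and M\'ezard.
We also find the polynomial correction and the constant, and show that the number of lost patterns is asymptotically Poisson in the critical window.
For spherical patterns, we disprove the conjecture of the same authors that the basin of attraction of a pattern is its one-step basin.
The proofs combine uniform concentration of exponential sums, a local bifurcation analysis and the Chen--Stein method.
\end{abstract}

\maketitle

\section{Introduction}

An associative memory stores data as attractors of a dynamical system, so that a stored pattern can be recovered from a corrupted copy.
Its basic characteristic is the number of random patterns it can hold before the first one ceases to be recoverable.
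This is a question of extreme-value theory, since the answer is decided by the most vulnerable pattern.

For the network of Hopfield~\cite{Hop} with $d$ neurons, this number has order $d/\log d$, see~\cite{MPRV,Bov}.
Higher-order interactions raise it to a higher power of $d$~\cite{KH}, and exponential interactions make it exponential in $d$~\cite{DHLUV}.
The \emph{modern Hopfield network} of Ramsauer et al.~\cite{Ram} is a model of the last type with continuous states, and its update rule is the softmax attention used in transformers.
An exponential lower bound for its capacity with patterns on a sphere is proved in~\cite{Ram}.

The work closest to ours is that of Lucibello and M\'ezard~\cite{LM}, who compare the network with $e^{\alpha d}$ patterns to the random energy model~\cite{Der}.
They compute the load $\alpha$ up to which a \emph{typical} pattern is retrieved.
For the load $\ac$ up to which \emph{all} patterns are retrieved, they derive a lower bound from a union bound.
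The two values agree for spherical patterns.
For Gaussian patterns they differ at every temperature, and $\ac$ is left undetermined, although the simulations in~\cite{LM} are close to the lower bound.
The same paper computes the largest angle from which a random cue reaches its pattern in one step, and conjectures that further steps do not enlarge this angle.
Later work includes the capacity of the spherical model under thermal noise~\cite{PPS} and a bifurcation theory for the equilibria~\cite{SC}.
To our knowledge, both questions from~\cite{LM} have remained open.

We answer both of them here.
The capacity is governed by the left tail of the norms, because a short pattern pays little attention to itself.
Such a pattern can be lost in two ways.
At low temperature it is captured by a single longer pattern.
At high temperature it is pulled towards the origin by exponentially many patterns acting together.
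In both cases its fixed point disappears while the other patterns still receive only a fraction $O(1/d)$ of the attention.
Hence a comparison of signal and noise at the pattern itself misplaces the threshold by a power of $d$.

Our contributions are the following.
\begin{enumerate}
\item For Gaussian patterns and every temperature, we prove that $\ac$ equals the lower bound from~\cite{LM}.
At every larger load, some pattern has no fixed point within a macroscopic distance.
\item We locate the critical window explicitly and prove a Poisson limit for the number of lost patterns.
This gives the limiting probability that all patterns are retrieved.
\item We show that the conjecture on the basins fails for spherical patterns on an open set of parameters.
Cues outside the one-step basin are still recalled, after exponentially many steps.
On a part of this set we determine the true critical angle.
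\end{enumerate}

Section~\ref{sec:mod} defines the network and states the results.
Section~\ref{sec:exa} evaluates them in the two temperature regimes and gives explicit counterexamples to the conjecture.
Section~\ref{sec:proofs} contains the proofs.

\section{The modern Hopfield network and main results}\label{sec:mod}

Fix an inverse temperature $\la>0$.
For patterns $X_1,\dots,X_n\in\R^d$, the energy and the update map are
\[
H(x):=\frac{|x|^2}2-\frac1{\la d}\log\sum_{j\le n}e^{\la d\ip{x}{X_j}},
\qquad
T(x):=x-\nabla H(x)=\frac{\sum_{j\le n}X_je^{\la d\ip x{X_j}}}{\sum_{j\le n}e^{\la d\ip x{X_j}}}.
\]
This is the model of~\cite{Ram,LM} with all vectors divided by $\sqrt d$.
We write $B(x,r)$ for the closed ball.
Pattern $i$ is \emph{retrieved} if the iterates $T^k(X_i)$ converge to a strict local minimum of $H$ in $B(X_i,d^{-1/2})$.
It is \emph{$\e$-lost} if $T$ has no fixed point in $B(X_i,\e)$.
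In that case no trajectory converges to a point of this ball, wherever it starts.
Let $L_\e$ be the number of $\e$-lost patterns.

All limits are taken as $d\to\infty$, and \emph{whp} means with probability tending to one.
We say that $n=n(d)$ has \emph{load} $\alpha\in(0,\infty)$ if $d^{-1}\log n\to\alpha$.
Except in Theorem~\ref{thm:basin} and its discussion and proof, the patterns are independent with law $\mathcal N(0,d^{-1}\Id)$.
We call $W_i:=|X_i|^2$ the \emph{weight} of pattern $i$, and put
\[
I(w):=\frac{w-1-\log w}2,\qquad
h:=\begin{cases}\la-\la^2/2,&\la\le1,\\ 1/2,&\la\ge1.\end{cases}
\]
Here $I$ is the rate function of the weights, and $h$ is the threshold for a typical pattern found in~\cite{LM}.
Since $I(w)/w$ decreases strictly from $\infty$ to $0$ on $(0,1)$, there is a unique $w_\la\in(0,1)$ with $I(w_\la)=hw_\la$.
We define the bulk threshold, the pair threshold and their minimum by
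\[
\ab:=hw_\la=I(w_\la),\qquad \ap:=\frac{\log2}4,\qquad \ac:=\min\{\ab,\ap\}.
\]
The number $\ac$ is the value of the lower bound of~\cite{LM}.
For $\la\ge1$ we have $w_\la=1/e$ and $\ab=1/(2e)>\ap$.

\begin{theorem}[Exact capacity]\label{thm:cap}
Let $\la>0$ and let $n$ have load $\alpha$.
The following holds for all sufficiently small $\e>0$.
\begin{enumerate}
\item If $\alpha<\ac$, then there is $c>0$ such that whp, for every $i$, the map $T$ is a contraction on $B(X_i,\e)$ with values in $B(X_i,e^{-cd})$. In particular, whp all patterns are retrieved.
\item If $\alpha>\ac$, then whp $L_\e\ge1$.
\end{enumerate}
\end{theorem}

To describe the critical window, let $\kappa:=(1-w_\la)/(2\ab)$ and
\[
\mpp:=n^22^{-d/2}\,\frac{(e\la d)^{1/\la}}{\sqrt{\pi d}},\qquad
\mb:=\one\{\la<1\}\,\big(ne^{-\ab d}\big)^{1+\kappa}\,
\frac{\big(e\la(1-\la)^2w_\la d\big)^{\kappa}}{(1-w_\la)\sqrt{\pi d}}.
\]
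We consider sequences $n$ with
\begin{equation}\label{eq:scale}
\mpp+\mb\longrightarrow\mu\in(0,\infty).
\end{equation}
Both terms are then bounded and the larger one is bounded away from zero, so $\log n=\ac d+O(\log d)$.

\begin{theorem}[Poisson approximation]\label{thm:poi}
Let $\la>0$ and assume~\eqref{eq:scale}.
For all sufficiently small $\e>0$, the number $L_\e$ converges in distribution to a Poisson variable with mean $\mu$, and whp every pattern is either $\e$-lost or retrieved.
In particular,
\[
\P(\text{all patterns are retrieved})\longrightarrow e^{-\mu}.
\]
\end{theorem}

The pair threshold is related to Fisher separability, which asks that $\ip{X_i}{X_j}<|X_i|^2$ for all $i\ne j$.
The probability that a Gaussian pair violates this inequality is studied in~\cite{GGT}.
The factors $(e\la d)^{1/\la}$ and $(e\la(1-\la)^2w_\la d)^\kappa$ have no counterpart there or in~\cite{LM}.
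They come from the feedback in the dynamics.
A small displacement of the state increases the attention paid to the competitors, which increases the displacement.
After rescaling, a fixed point has to solve $ue^{1-u}=z$ for an explicit $z>0$, and this is possible only if $z\le1$.

We turn to the basins of attraction.
Let the patterns be independent and uniform on the unit sphere, with load $\alpha$.
Given $m\in(0,1)$ and the patterns, let the \emph{cue} $x_0$ be uniform among the unit vectors with $\ip{x_0}{X_1}=m$.
The probability that it is recalled is
\[
\pi_d(m):=\P\Big(\limsup_{k\to\infty}|T^k(x_0)-X_1|\le\e\Big).
\]
As in~\cite{LM}, time tends to infinity before the dimension does.
Let $J(t):=-\frac12\log(1-t^2)$, and let $m_\alpha:=(1-e^{-2\alpha})^{1/2}$ be the positive solution of $J(t)=\alpha$.
The free energy of the associated random energy model is
\[
\psi(\beta):=\max_{0\le t\le m_\alpha}\Big(t+\frac{\alpha-J(t)}\beta\Big),\qquad\beta>0.
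\]
Put $\beta_\alpha:=J'(m_\alpha)$.
The function $\psi$ is continuous, strictly decreasing on $(0,\beta_\alpha]$ and equal to $m_\alpha$ on $[\beta_\alpha,\infty)$.
The retrieval phase of~\cite{LM} is $\psi(\la)<1$, and the cue is recalled in one step if $m>\psi(\la)$.
The conjecture in~\cite[Section IV]{LM} is that $\psi(\la)$ is the critical overlap for the full dynamics.

\begin{theorem}[Basins of attraction]\label{thm:basin}
Consider spherical patterns with $\psi(\la)<1$, and let $\e>0$ be sufficiently small.
\begin{enumerate}
\item If $m>\psi(\la)$, then $\pi_d(m)\to1$.
\item For Lebesgue-almost every $m<m_\alpha$, we have $\pi_d(m)\to0$.
\item Suppose that $4/3<\la<\beta_\alpha$ and $\psi(\beta_*)<1$, where $\beta_*:=\sqrt{\la(\la-1)}$.
Then $\psi(2\beta_*)<\psi(\la)$, and $\pi_d(m)\to1$ for every $m>\psi(2\beta_*)$.
If in addition $m<\psi(\la)$, then for some $c>0$, whp the first $e^{cd}$ iterates lie outside $B(X_1,\e)$.
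\end{enumerate}
\end{theorem}

Part (1) is the one-step criterion of~\cite{LM}, which we include for completeness.
Together with Part (2), it confirms the conjectured critical overlap when $\la\ge\beta_\alpha$.
Part (3) refutes the conjecture.
If its assumptions hold and also $\beta_\alpha\le2\beta_*$, then the critical overlap is exactly $m_\alpha$, which is the threshold for nearest-neighbor search.
We do not determine the critical overlap for the remaining parameters.
The doubled argument in $\psi(2\beta_*)$ reflects the size of the fluctuations in the random energy model, compare~\cite{BKL}.
The mean force of the other patterns is radial, so the direction of the state moves towards $X_1$ as soon as the signal exceeds these fluctuations.

\section{Examples}\label{sec:exa}

As $\la$ increases from $0$ to $1$, the threshold $\ab$ increases strictly from $0$ to $1/(2e)$.
Hence $\ab=\ap$ at a unique $\la_*\in(0,1)$, numerically $\la_*\approx0.7009$.
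Theorem~\ref{thm:poi} covers this value as well, but its statement is simpler on either side of it.

\subsection{Low temperatures}
For $\la>\la_*$, the term $\mb$ is negligible.
If $t>0$ and
\[
n\sim t\,2^{d/4}(\pi d)^{1/4}(e\la d)^{-1/(2\la)},
\]
then all patterns are retrieved with limiting probability $\exp(-t^2)$.
The exponential rate does not depend on $\la$ in this range, but the power of $d$ does.

\subsection{High temperatures}
For $\la<\la_*$, the term $\mpp$ is negligible.
If $t>0$ and
\[
n\sim t\,e^{\ab d}\bigg(\frac{(1-w_\la)\sqrt{\pi d}}{(e\la(1-\la)^2w_\la d)^\kappa}\bigg)^{1/(1+\kappa)},
\]
then all patterns are retrieved with limiting probability $\exp(-t^{1+\kappa})$.

\subsection{Basins beyond the one-step angle}
Let $\la>4/3$ and $\alpha=\frac12\log(3\la/2)$.
We check the assumptions of Theorem~\ref{thm:basin}(3).
First,
\[
\beta_\alpha^2=e^{2\alpha}(e^{2\alpha}-1)=\tfrac94\la^2-\tfrac32\la>\la^2.
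\]
Next, $r_*:=\beta_*/\la=\sqrt{1-1/\la}>1/2$ satisfies $J'(r_*)=\beta_*$ and $J(r_*)=\frac12\log\la$.
Therefore
\[
\beta_*\big(1-\psi(\beta_*)\big)=\frac{r_*}{1+r_*}-\frac12\log\frac32>\frac13-\frac12\log\frac32>0,
\]
and in particular $\psi(\la)\le\psi(\beta_*)<1$.
So for every $\la>4/3$ the conjecture fails at this load, and also at all nearby parameters.
For $\la\ge10/7$ we have $\beta_\alpha\le2\beta_*$, and the critical overlap is $m_\alpha$.
For instance, at $\la=2$ it equals $\sqrt{2/3}\approx0.8165$, whereas the conjectured value is $\psi(2)\approx0.8203$.

\section{Proofs}\label{sec:proofs}

We begin by reducing Theorem~\ref{thm:poi} to two propositions.
Throughout, $\alpha$ is the load of $n$, and $\de>0$ is a small constant.
For $i\ne j$ put $\Delta_{ij}:=\ip{X_i}{X_j-X_i}$.
We call $i$ \emph{light} if $W_i<\alpha/h+\de$, and we call $j$ a \emph{rival} of $i$ if $\Delta_{ij}>-\de$.
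The two ways of losing a pattern are measured by
\[
z_{ij}:=e\la d\,|X_j-X_i|^2e^{\la d\Delta_{ij}},\qquad
z_i:=e\la d\,(1-\la)^2W_i\,ne^{-hdW_i}.
\]
Under~\eqref{eq:scale} we have $\alpha=\ac$, and for $t>0$ we set
\begin{align*}
\chi_{ij}(t)&:=\one\{z_{ij}>t,\ \Delta_{ij}>-\de,\ W_i<1<W_j<2\},\\
\chi_i(t)&:=\one\{\ac=\ab\}\,\one\{z_i>t,\ |W_i-w_\la|<\de\},\\
N(t)&:=\sum_{i\ne j}\chi_{ij}(t)+\sum_i\chi_i(t).
\end{align*}
Note that $\ac=\ab$ forces $\la<1$.
The restrictions on the weights orient each pair from its lighter to its heavier member.
Truncating weights and using their order to control the pair terms of a Poisson approximation is a technique that appears in~\cite{HJJJ} for nodes of fixed degree in weighted random connection models.
Let $\bar L$ be the number of patterns that are not retrieved.

\begin{prop}[Reduction to local events]\label{pr:red}
Assume~\eqref{eq:scale}, and choose first $\de$ and then $\e$ sufficiently small.
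Then, for every $\eta\in(0,1)$, whp $N(1+\eta)\le L_\e\le\bar L\le N(1-\eta)$.
\end{prop}

\begin{prop}[Poisson limit of the local events]\label{pr:poi}
Assume~\eqref{eq:scale}, and let $\de$ be sufficiently small.
Then $\E N(t)=t^{-1/\la}\mpp+t^{-\kappa}\mb+o(1)$ for every $t>0$, and $N(1)$ converges in distribution to a Poisson variable with mean $\mu$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:poi}]
The function $N$ is nonincreasing and integer-valued.
Hence, for $\eta<1/2$, the identity $L_\e=\bar L=N(1)$ fails with probability at most
\[
\E[N(1-\eta)-N(1+\eta)]+o(1)=O(\eta)+o(1).
\]
Let $\eta\downarrow0$, and note that an $\e$-lost pattern is not retrieved once $d^{-1/2}\le\e$.
\end{proof}

Section~\ref{ss:supp} collects the tools.
The two propositions are proved in Sections~\ref{ss:red} and~\ref{ss:poi}, and Theorems~\ref{thm:cap} and~\ref{thm:basin} in Sections~\ref{ss:cap} and~\ref{ss:basin}.
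The letters $c,C$ denote positive constants that do not depend on $d$, and $d$ is always large.

\subsection{Supporting results}\label{ss:supp}

The first two lemmas are deterministic.
Put
\begin{equation}\label{eq:G}
G_i(y):=T(X_i+y)-X_i
=\frac{\sum_{j\ne i}(X_j-X_i)e^{\la d(\Delta_{ij}+\ip y{X_j-X_i})}}{1+\sum_{j\ne i}e^{\la d(\Delta_{ij}+\ip y{X_j-X_i})}}.
\end{equation}
The derivative $DT(x)$ is $\la d$ times the covariance matrix of the patterns under the probabilities proportional to $e^{\la d\ip x{X_j}}$, and $D^2T(x)$ is $(\la d)^2$ times their third central moment.
Since $D^2H=\Id-DT$, a fixed point with $\|DT\|<1$ is a strict local minimum of $H$.
We start with a version of the contraction argument from~\cite{Ram}.

\begin{lemma}[Well-separated patterns]\label{lem:safe}
Suppose that $|X_j|\le R$ for all $j$ and $\sum_{j\ne i}e^{\la d\Delta_{ij}}\le e^{-cd}$.
If $\e\le c/(4\la R)$, then $|G_i|$ and $\|DG_i\|$ are at most $e^{-cd/3}$ on $B(0,\e)$.
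In particular, $i$ is retrieved.
\end{lemma}

\begin{proof}
For $|y|\le\e$, the sum in the denominator of~\eqref{eq:G} is at most $e^{-cd+2\la dR\e}\le e^{-cd/2}$.
Thus $|G_i|\le2Re^{-cd/2}$.
Bounding the covariance by the second moment about $X_i$ gives $\|DG_i\|\le4\la dR^2e^{-cd/2}$.
Banach's fixed-point theorem yields the last claim.
\end{proof}

For the remaining patterns, $G_i$ will be close to an explicit map.
Let $q>0$, $v\in\R^d$ and $\gamma\in[0,1)$, and define $\sigma(y)\in(0,1)$ by
\[
\frac{\sigma(y)}{1-\sigma(y)}=q\exp\Big(\la d\big(\ip yv+\gamma|y|^2/2\big)\Big).
\]
We say that $i$ has \emph{normal form} $(q,v,\gamma)$ on $B(0,\e)$ if
\begin{equation}\label{eq:nf}
\sup_{|y|\le\e}\big|G_i(y)-\sigma(y)(v+\gamma y)\big|\le d^{-4}.
\end{equation}

\begin{lemma}[Bifurcation]\label{lem:bif}
Fix $R\ge1$, $\gamma\in[0,1)$, $\eta\in(0,1)$ and $0<\e\le1/(4R)$.
Suppose that $|X_j|\le R$ for all $j$, and that~\eqref{eq:nf} holds with $1/R\le|v|\le2R$.
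Put $z:=e\la d|v|^2q$.
For $d\ge d_0(\la,R,\gamma,\eta,\e)$, pattern $i$ is $\e$-lost if $z\ge1+\eta$, and it is retrieved if $z\le1-\eta$.
\end{lemma}

\begin{proof}
All error terms below are uniform in $q$, $v$ and the patterns.
Suppose that $G_i(y)=y$ with $|y|\le\e$, and write $\sigma=\sigma(y)$.
By~\eqref{eq:nf},
\[
y=pv+O(d^{-4}),\qquad p:=\frac{\sigma}{1-\gamma\sigma}\ge\sigma.
\]
Since $\e\le|v|/4$, we have $p\le1/2$.
With $u:=\la d|v|^2p$, we obtain $p/(1-p)\ge\sigma/(1-\sigma)\ge qe^{u-o(1)}$.
As $1/(1-p)\le1+2p=1+O(u/d)$, this gives
\[
z\le(1+o(1))\,ue^{1-u}\big(1+O(u/d)\big)\le1+o(1),
\]
because $ue^{1-u}\le1$ and $u^2e^{-u}$ is bounded.
This proves the first claim.

Now let $z\le1-\eta$.
Put $r:=1/(\la d|v|)$ and $G^0(y):=\sigma(y)(v+\gamma y)$.
For $|y|\le r$ we have $\sigma(y)\le(1+o(1))z/(\la d|v|^2)$.
Hence $|G_i(y)|\le(z+o(1))r$, and
\[
DG^0(y)=\gamma\sigma\,\Id+\la d\,\sigma(1-\sigma)(v+\gamma y)(v+\gamma y)^{\top}
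\]
has norm at most $z+o(1)$.
The second derivatives of $G_i$ and $G^0$ have operator norm $O(d^2)$ on $B(0,\e)$.
Comparing derivatives with difference quotients of step $d^{-3}$ and using~\eqref{eq:nf}, we get $\|DG_i-DG^0\|=O(1/d)$ on $B(0,r)$.
So $G_i$ maps $B(0,r)$ into itself with $\|DG_i\|\le1-\eta/2$, and $i$ is retrieved.
\end{proof}

Next we record some Gaussian estimates.
By Stirling's formula, $W_1$ has density $(1+o(1))\sqrt{d/(4\pi)}\,w^{-1}e^{-dI(w)}$, uniformly in $w>0$.
Thus $\P(|W_1-w|\le\de)\ge e^{-d(I(w)+o(1))}$ for every $w>0$.
Since $I'(w)=-(1-w)/(2w)$, Laplace's method also gives
\begin{equation}\label{eq:tail}
\P(W_1\le u_d)\sim\frac{e^{-dI(u_d)}}{(1-w)\sqrt{\pi d}}\qquad\text{if }u_d\to w\in(0,1).
\end{equation}
Chernoff's bound $e^{-dI(w)}$ holds for $\P(W_1\le w)$ if $w\le1$, and for $\P(W_1\ge w)$ if $w\ge1$.
From now on we fix $R\ge4$ with $I(R^2)>\alpha$ and $I(1/(2R^2))>2\alpha$.
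If $\la<1$, we also require $(1-\la)\sqrt{w_\la/2}\ge1/R$.
Since $|X_1-X_2|^2/2$ has the law of $W_1$, whp
\begin{equation}\label{eq:R}
|X_i|\le R\quad\text{and}\quad|X_i-X_j|\ge1/R\qquad\text{for all }i\ne j.
\end{equation}
Gaussian integration yields, for $\theta\in\R$,
\begin{equation}\label{eq:mgf}
\E[e^{\theta d\Delta_{12}}\mid X_1]=e^{-d(\theta-\theta^2/2)W_1},\quad
\E[e^{d\Delta_{12}}\mid X_2]=3^{-d/2}e^{dW_2/6},\quad
\E e^{-dW_1}=3^{-d/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:rival}
\P(\Delta_{12}>-\de\mid X_1)\le e^{d(\de-W_1/2)}.
\end{equation}
Finally, let $X'\sim\mathcal N(0,(2d)^{-1}\Id)$ and $Y\sim\mathcal N(0,d^{-1}\Id)$ be independent.
A comparison of densities shows that, for measurable $F\ge0$,
\begin{equation}\label{eq:tilt}
\E F(X_1,X_2-X_1)=2^{-d/2}\,\E\big[e^{-d\ip{X'}Y}F(X',Y)\big].
\end{equation}

\begin{lemma}[Patterns that are not light]\label{lem:heavy}
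Let $\de>0$ and $\e\le h\de/(8\la R)$.
Whp the following holds for every $i$ that is not light.
If $i$ has no rival, then Lemma~\ref{lem:safe} applies with $c=h\de/2$.
If $j$ is the only rival of $i$, then $i$ has normal form $(e^{\la d\Delta_{ij}},X_j-X_i,0)$ on $B(0,\e)$, for which $z=z_{ij}$.
\end{lemma}

\begin{proof}
Let $S_i:=\sum_{j\ne i}e^{\la d\Delta_{ij}}\one\{\Delta_{ij}\le-\de\}$ and $b:=e^{-\la\de d}$.
Given $X_i$, the summands are independent and lie in $[0,b]$.
Each is at most $e^{\theta d\Delta_{ij}}$ with $\theta=\min\{\la,1\}$, so $\E[S_i\mid X_i]\le ne^{-hdW_i}$ by~\eqref{eq:mgf}.
Since $e^x\le1+2x$ on $[0,1]$, we have $\E[e^{S_i/b}\mid X_i]\le\exp(2ne^{-hdW_i}/b)$.
Hence, with probability at least $1-ne^{-d^2}$,
\[
S_i\le2ne^{-hdW_i}+d^2b\qquad\text{for all }i.
\]
As $h\le\la$, this is at most $e^{-h\de d/2}$ when $i$ is not light.
Together with~\eqref{eq:R}, this proves the first claim.
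For $|y|\le\e$, it also shows that the non-rivals contribute at most $e^{-h\de d/4}$ to the denominator of~\eqref{eq:G}, and at most $2Re^{-h\de d/4}$ in norm to the numerator.
The second claim follows.
\end{proof}

For light patterns we need a law of large numbers that holds uniformly on a ball.

\begin{lemma}[Uniform concentration]\label{lem:conc}
Fix $C\ge1$.
Let $Y_1,\dots,Y_N$ be iid with $N\le e^{Cd}$, let $D\subseteq B(0,C)\subseteq\R^d$, and let $f(x,y)\in\R^{d+1}$ be $e^{Cd}$-Lipschitz in $x\in D$.
Suppose that $|f|\le b$ and $N\E|f(x,Y_1)|^2\le b^2$ on $D$, where $b\ge e^{-Cd}$.
Then, for $d\ge d_0(C)$, with probability at least $1-e^{-d^2}$,
\[
\sup_{x\in D}\Big|\sum_{j\le N}\big(f(x,Y_j)-\E f(x,Y_j)\big)\Big|\le d^4b.
\]
\end{lemma}

\begin{proof}
The set $D$ has an $e^{-3Cd}$-net with $e^{O(d^2)}$ points, and passing to the net changes the sum by at most $2b$.
By Bernstein's inequality, a given coordinate of the sum at a given point exceeds $d^3b$ in absolute value with probability at most $2e^{-d^3/2}$.
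A union bound concludes the proof, since $\sqrt{d+1}\,d^3+2\le d^4$.
\end{proof}

\begin{lemma}[Light patterns]\label{lem:light}
Let $\la<1$ and $\alpha\ge\ab$.
There are $c_0>0$ and $\de_0\in(0,w_\la/2)$, depending only on $\alpha$ and $\la$, with the following property.
Conditionally on any value of $X_i$ with $|W_i-w_\la|\le\de_0$, with probability at least $1-e^{-c_0d}$, pattern $i$ has normal form $(ne^{-hdW_i},-(1-\la)X_i,\la)$ on $B(0,\de_0)$.
For this normal form $z=z_i$ and $1/R\le|v|\le2R$.
\end{lemma}

\begin{proof}
Write $w=w_\la$ and condition on $X_i$.
Since $\la<1$, we have $\alpha\ge hw>\la^2w/2$.
By the strict inequality of arithmetic and geometric means, we can choose $\ell$ with
\begin{equation}\label{eq:ell}
\la w<\sqrt{2\alpha w}<\ell<\alpha/\la+\la w/2.
\end{equation}
Let $A:=\{\xi\in\R^d:|\xi|\le R,\ \ip{X_i}\xi\le\ell\}$.
The probability that $X_j\notin A$ for some $j\ne i$ is at most $ne^{-dI(R^2)}+ne^{-d\ell^2/(2W_i)}$, which is exponentially small if $\de_0$ is small.
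For $x\in B(X_i,\de_0)$, put
\[
f(x,\xi):=n^{-1}(1,\xi)\exp\big(\la d\ip x\xi-\la^2d|x|^2/2\big)\one_A(\xi).
\]
By~\eqref{eq:ell}, for small $\de_0$ and $c$,
\[
|f|\le\exp\big(d(\la\ell-\la^2w/2-\alpha+O(\de_0)+o(1))\big)\le e^{-3cd}.
\]
For $Y\sim\mathcal N(0,d^{-1}\Id)$, a shift of the Gaussian measure gives
\[
n\E f(x,Y)=\E\big[(1,\la x+Y)\one_A(\la x+Y)\big],\qquad n\E|f(x,Y)|\le1+R.
\]
We have $|\la x|\le2\le R-2$ and $\ip{X_i}{\la x}=\la w+O(\de_0)$, where $\la w<\ell$.
So $\P(\la x+Y\notin A)$ is exponentially small, uniformly in $x$.
After decreasing $c$, the Cauchy--Schwarz inequality gives $n\E f(x,Y)=(1,\la x)+O(e^{-cd})$.
Moreover, $n\E|f(x,Y)|^2\le(1+R)e^{-3cd}$, so Lemma~\ref{lem:conc} applies with $b=e^{-cd}$.
Thus, outside an event of exponentially small probability and with a smaller $c$,
\[
\sum_{j\ne i}(1,X_j)e^{\la d\ip x{X_j}}=ne^{\la^2d|x|^2/2}\big((1,\la x)+O(e^{-cd})\big)
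\quad\text{uniformly on }B(X_i,\de_0).
\]
For $x=X_i+y$ and the stated values of $(q,v,\gamma)$, we have
\[
ne^{\la^2d|x|^2/2-\la d\ip x{X_i}}=\frac{\sigma(y)}{1-\sigma(y)},\qquad\la x-X_i=v+\gamma y.
\]
Hence $G_i(y)=\sigma(y)(v+\gamma y)+O(e^{-cd})$.
The bounds on $|v|$ follow from the choice of $R$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:red}}\label{ss:red}

Recall that $\alpha=\ac\le(\log2)/4$.
We exclude three kinds of configurations by first moments.

\smallskip\noindent\textbf{Step 1: Rivals are heavier.}
In~\eqref{eq:tilt}, the variables $|X'|^2$ and $|X'+Y|^2$ have the laws of $W_1/2$ and $3W_1/2$.
So the expected number of pairs with $\Delta_{ij}>-\de$ that violate $W_i<1<W_j<2$ is at most
\[
n^22^{-d/2}e^{\de d}\big(\P(W_1\ge2)+\P(|W_1-1|\ge1/3)\big).
\]
This tends to zero for small $\de$.

\smallskip\noindent\textbf{Step 2: Rivals are unique.}
By~\eqref{eq:rival} and~\eqref{eq:mgf}, the expected number of triples $(i,j,k)$ in which $j\ne k$ are both rivals of $i$ is at most $n^3e^{2\de d}3^{-d/2}$.
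This tends to zero for small $\de$, because $3\alpha\le\frac14\log8<\frac14\log9$.

\smallskip\noindent\textbf{Step 3: Light patterns.}
If $\alpha<\ab$, take $\de$ with $\alpha/h+\de<w_\la$.
The expected number of light patterns is then at most $ne^{-\ab d}\to0$.

If $\alpha=\ab$, then $\la<1$, $h<1/2$ and $\alpha/h=w_\la$.
Take $\de\le\de_0$ with $w_\la+\de<1$.
Since $I(w_\la-\de)>\alpha$, whp all light patterns satisfy $|W_i-w_\la|<\de$.
The expected number of patterns in this range is at most $ne^{-dI(w_\la+\de)}\le e^{(C\de+o(1))d}$, with $C$ independent of $\de$.
Given such an $X_i$, the expected number of its rivals is at most
\[
\exp\big(-d((1/2-h)w_\la-3\de/2-o(1))\big)
\]
by~\eqref{eq:rival}, and the conclusion of Lemma~\ref{lem:light} fails with probability at most $e^{-c_0d}$.
For small $\de$, both bounds still tend to zero after multiplication by $e^{(C\de+o(1))d}$.
So whp every light pattern has no rival and has the normal form of Lemma~\ref{lem:light}.

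\smallskip\noindent\textbf{Conclusion.}
Let $\e\le\min\{\de,1/(4R),h\de/(8\la R)\}$.
Whp, \eqref{eq:R} and the conclusion of Lemma~\ref{lem:heavy} hold, and every $i$ is of one of three types.
\begin{itemize}
\item It is not light and has no rival. Then it is retrieved, and all indicators with first index $i$ vanish.
\item It is not light and has exactly one rival $j$. Then it has a normal form with $z=z_{ij}$, and the indicators with first index $i$ sum to $\one\{z_{ij}>t\}$.
\item It is light. Then it has a normal form with $z=z_i$, and these indicators sum to $\one\{z_i>t\}$.
\end{itemize}
Applying Lemma~\ref{lem:bif} to the last two types proves the proposition.\qed

\subsection{Proof of Proposition~\ref{pr:poi}}\label{ss:poi}

\noindent\textbf{Step 1: The mean of the pair count.}
Given $Y$, the variable $d\ip{X'}Y$ in~\eqref{eq:tilt} is centered Gaussian with variance $d|Y|^2/2$.
The event $z_{12}>t$ corresponds to $d\ip{X'}Y>-s_0$, where $s_0:=\la^{-1}\log(e\la d|Y|^2/t)$.
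Therefore
\[
\P(z_{12}>t)=2^{-d/2}\frac{(e\la d/t)^{1/\la}}{\sqrt{\pi d}}\,
\E\Big[|Y|^{2/\la-1}\int_0^\infty\exp\Big(-s-\frac{(s-s_0)^2}{d|Y|^2}\Big)\,{\rm d}s\Big].
\]
The integral is at most $1$ and tends to $1$ in probability, and $|Y|^{2/\la-1}\to1$ in $L^1$.
Hence $n(n-1)\P(z_{12}>t)=t^{-1/\la}\mpp+o(1)$.
If $z_{12}>t$ and $\Delta_{12}\le-\de$, then $|X_2-X_1|$ is exponentially large, which has probability $o(n^{-2})$.
By Step~1 of Section~\ref{ss:red}, the restriction on the weights also changes the mean by $o(1)$.
Thus $\sum_{i\ne j}\E\chi_{ij}(t)=t^{-1/\la}\mpp+o(1)$.

\smallskip\noindent\textbf{Step 2: The mean of the bulk count.}
If $\ac<\ab$, then $\chi_i=0$ and $\mb\to0$.
Let $\ac=\ab$, and put
\[
\Lambda:=\log\big(ne^{-\ab d}\,e\la(1-\la)^2w_\la d/t\big)=O(\log d).
\]
On $|W_i-w_\la|<\de$, the variable $z_i$ is a decreasing function of $W_i$.
It equals $t$ at a point $u_d\to w_\la$, and taking logarithms gives $hd(u_d-w_\la)=\Lambda+o(1)$.
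Since $I'(w_\la)=-\kappa h$, Taylor's formula yields $dI(u_d)=\ab d-\kappa\Lambda+o(1)$.
As $n\P(W_1\le w_\la-\de)\to0$, we obtain from~\eqref{eq:tail} that
\[
\sum_i\E\chi_i(t)=(1+o(1))\frac{ne^{-\ab d}e^{\kappa\Lambda}}{(1-w_\la)\sqrt{\pi d}}+o(1)=t^{-\kappa}\mb+o(1).
\]

\smallskip\noindent\textbf{Step 3: The Chen--Stein bound.}
Take $t=1$, and write $a\sim b$ if the indicators $\chi_a$ and $\chi_b$ involve a common pattern.
Each $\chi_a$ is independent of the family $(\chi_b)_{b\not\sim a}$.
In this situation, \cite[Theorem~1]{AGG} states that the total variation distance between $N(1)$ and a Poisson variable with the same mean is at most $2(b_1+b_2)$, where
\[
b_1:=\sum_{a\sim b}\E\chi_a\,\E\chi_b,\qquad b_2:=\sum_{a\sim b,\ a\ne b}\E[\chi_a\chi_b].
\]
Since $\E\chi_{ij}=O(n^{-2})$ and $\E\chi_i=O(n^{-1})$, we have $b_1=O(1/n)$.

In a nonzero indicator, the first index has weight below $1$ and the second index, if there is one, has weight above $1$.
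So only products of the forms $\chi_{ij}\chi_{ik}$, $\chi_i\chi_{ij}$ and $\chi_{ij}\chi_{kj}$ contribute to $b_2$.
The first two forms contribute $o(1)$ by Steps~2 and~3 of Section~\ref{ss:red}.
For the third, condition on $X_i$ and $X_j$, and use $W_j<2$ in~\eqref{eq:mgf}.
This bounds its contribution by
\[
ne^{\de d}\,3^{-d/2}e^{d/3}\sum_{i\ne j}\E\chi_{ij}.
\]
Since $\frac14\log2+\frac13-\frac12\log3<-0.04$, the bound tends to zero for small $\de$.\qed

\subsection{Proof of Theorem~\ref{thm:cap}}\label{ss:cap}

\begin{proof}[Proof of Part (1)]
Choose $\de$ with $\alpha/h+\de<w_\la$ and $2\alpha+\de<\frac12\log2$.
The expected number of light patterns is at most $ne^{-\ab d}\to0$.
By~\eqref{eq:tilt}, the expected number of pairs with $\Delta_{ij}>-\de$ is at most $n^22^{-d/2}e^{\de d}\to0$.
Now apply Lemmas~\ref{lem:heavy} and~\ref{lem:safe}.
\end{proof}

Adding patterns may create fixed points, so Part (2) does not follow from Theorem~\ref{thm:poi} by monotonicity.

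\begin{proof}[Proof of Part (2)]
\textbf{Case 1: $\la<1$ and $\alpha>\ab$.}
Choose $\de\le\de_0$ with $h(w_\la+\de)<\alpha$.
The number of $i$ with $|W_i-w_\la|\le\de$ is binomial with mean at least $e^{d(\alpha-\ab-o(1))}$, so whp it exceeds half of its mean.
By Lemma~\ref{lem:light} and Markov's inequality, whp one of these patterns has the normal form given there.
For this pattern $z_i$ is exponentially large, and it is $\e$-lost by Lemma~\ref{lem:bif}.

\smallskip\noindent\textbf{Case 2: $\la\ge1$ or $\alpha\le\ab$.}
Here $\alpha>\ac$ implies $\alpha>\ap$.
We claim that there is $\rho$ with
\begin{equation}\label{eq:rho}
\rho>\alpha/h,\qquad I(\rho)+\rho/2<2\alpha,\qquad I(1+\rho)<\alpha.
\end{equation}
If $\alpha/h<1/2$, take $\rho=1/2$, for which $I(\rho)+\rho/2=2\ap$ and $I(3/2)<\ap$.
This covers $\alpha\le\ab$, because then $I(w_\la)>\ap>I(1/2)$ and so $\alpha/h\le w_\la<1/2$.
Otherwise $\la\ge1$ and $\alpha/h=2\alpha\ge1/2$.
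At $\rho=2\alpha$ we then have
\[
I(\rho)+\rho/2=2\alpha-\tfrac12(1+\log\rho)<2\alpha,\qquad I(1+\rho)=\alpha-\tfrac12\log(1+\rho)<\alpha,
\]
so a slightly larger $\rho$ satisfies~\eqref{eq:rho}.
Since $h\le1/2$, \eqref{eq:rho} also gives $\rho>2\alpha$ and $I(\rho)<\alpha$.

Choose $\de<1/2$ with $\rho-\de\ge\alpha/h+\de$, and put
\[
A:=\{i:|W_i-\rho|\le\de\},\quad A':=\{j:|W_j-1-\rho|\le\de\},\quad t:=\Big(\frac{\rho+\de}{1+\rho-\de}\Big)^{1/2}.
\]
Let $K$ be the number of pairs $(i,j)\in A\times A'$ with $\ip{X_i}{X_j}\ge t|X_i||X_j|$.
In each such pair, $i$ is not light and $\Delta_{ij}\ge0$.
Given the weights, rotation invariance shows that the events counted by $K$ are pairwise independent.
Each has the probability $e^{-d(J(t)+o(1))}$ of a spherical cap.
Thus
\[
\E K\ge\exp\big(d(2\alpha-I(\rho)-I(1+\rho)-J(t)-o(1))\big).
\]
As $\de\downarrow0$, we have $I(1+\rho)+J(t)\to\rho/2$, so $\E K\to\infty$ for small $\de$.
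The sizes of $A$ and $A'$ are binomial with diverging means.
Chebyshev's inequality, applied first to these sizes and then conditionally to $K$, gives $K/\E K\to1$ in probability.

By~\eqref{eq:rival}, the expected number of counted pairs in which $i$ has a second rival is at most $ne^{d(\de-(\rho-\de)/2)}\E K$.
This is $o(\E K)$ for small $\de$, since $\rho>2\alpha$.
So whp some pattern $i$ is not light and has exactly one rival $j$, with $\Delta_{ij}\ge0$.
By~\eqref{eq:R} we have $z_{ij}\ge e\la d/R^2$, and $i$ is $\e$-lost by Lemmas~\ref{lem:heavy} and~\ref{lem:bif}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basin}}\label{ss:basin}

The patterns are now spherical.
Let $\tau$ be the first coordinate of a uniform unit vector.
Its density is proportional to $(1-t^2)^{(d-3)/2}$, with a normalizing factor of order $\sqrt d$.
In particular, if the unit vector $u$ is independent of $X_2,\dots,X_n$ and $\de>0$, then whp
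\begin{equation}\label{eq:max}
\max_{j\ge2}\ip u{X_j}\le m_\alpha+\de/4.
\end{equation}
By Laplace's method, $n\E e^{\beta d\min\{\tau,m_\alpha\}}=e^{\beta d(\psi(\beta)+o(1))}$, locally uniformly in $\beta>0$.
For $\bar\tau:=\min\{\tau,m_\alpha+\de\}$ it follows that
\begin{equation}\label{eq:lap}
e^{\beta d(\psi(\beta)-o(1))}\le(n-1)\E e^{\beta d\bar\tau}\le e^{\beta d(\psi(\beta)+\de+o(1))}.
\end{equation}

\begin{proof}[Proof of Part (1)]
Choose $\de$ with $\psi(\la)+2\de<m$.
By~\eqref{eq:max}, \eqref{eq:lap} and Markov's inequality, whp $\sum_{j\ge2}e^{\la d\ip u{X_j}}\le e^{\la d(\psi(\la)+2\de)}$ for both $u=x_0$ and $u=X_1$.
The first bound shows that $T(x_0)$ is exponentially close to $X_1$.
The second shows that Lemma~\ref{lem:safe} applies to $X_1$.
\end{proof}

\begin{proof}[Proof of Part (2)]
Choose $\e$ so small that $\P(|X_1-X_2|\le2\e)\le n^{-3}$.
Start the dynamics from a uniform unit vector $x$ that is independent of the patterns.
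If all distances between patterns exceed $2\e$, then at most one $i$ satisfies $\limsup_k|T^k(x)-X_i|\le\e$.
So the expected number of such $i$ is at most $2$.
Given $\ip x{X_1}=m$, the vector $x$ is distributed as the cue, and exchangeability gives $n\E\pi_d(\tau)\le2$.
For $m'<m_\alpha$, the density of $\tau$ on $[0,m']$ is at least $e^{-d(J(m')+o(1))}$, and $J(m')<\alpha$.
Hence $\sum_d\int_0^{m'}\pi_d(m)\,{\rm d}m<\infty$, and $\pi_d(m)\to0$ for almost every $m<m'$.
\end{proof}

\begin{proof}[Proof of Part (3)]
Since $\la>4/3$, we have $2\beta_*>\la$.
Together with $\la<\beta_\alpha$, this gives $\psi(2\beta_*)<\psi(\la)$.
Let $m>\psi(2\beta_*)$.
Choose $r_0\in(0,\beta_*/\la)$ and $\de>0$ such that, with $m_0:=\psi(2\la r_0)$,
\[
m_0+4\de<m\qquad\text{and}\qquad\psi(\la r_0)+2\de<1.
\]
For $r\in[r_0,1]$, put
\[
M(r):=(n-1)\E e^{\la dr\bar\tau},\qquad g_d(r):=\frac{\E[\tau e^{\la dr\bar\tau}]}{\E e^{\la dr\bar\tau}}.
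\]
Let $g(r)$ solve $J'(g(r))=\la r$.
As $\la<\beta_\alpha$, we have $g(r)<m_\alpha$, so $g(r)$ is the unique maximizer of $\la r\min\{t,m_\alpha+\de\}-J(t)$.
By Laplace's method, $g_d\to g$ uniformly on $[r_0,1]$.
Since $r_0^2<1-1/\la$, we have $J'(r_0)=r_0/(1-r_0^2)<\la r_0$, and therefore
\begin{equation}\label{eq:g}
r_0<g(r_0)\le g(r)<m_\alpha\le m_0<m.
\end{equation}

\noindent\textbf{Step 1: The update map on a thin cone.}
Call $x$ \emph{admissible with coefficient $a\ge0$} if
\[
x=ru,\qquad r\in[r_0,1],\qquad u=\frac{x_0+a\zeta}{|x_0+a\zeta|}\quad\text{for some }\zeta\in B(X_1,1/d).
\]
Since $|x_0+aX_1|\ge\max\{1,a\}$, we have $|x_0+a\zeta|\ge1/2$, and $u$ is within $2/d$ of the shorter great-circle arc from $x_0$ to $X_1$.
In particular, $\ip u{X_1}\ge m-2/d$.
The arc is independent of $X_2,\dots,X_n$.
Applying~\eqref{eq:max} to a finite $\de/4$-net of it, we see that whp $\ip u{X_j}\le m_\alpha+\de$ for all admissible $x$ and all $j\ge2$.

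On $D:=\{r_0\le|x|\le1\}$, consider
\[
f(x,\xi):=(1,\xi)\exp\Big(\la d\big(\min\{\ip x\xi,(m_\alpha+\de)|x|\}-(m_0+2\de)|x|\big)\Big),\qquad|\xi|=1.
\]
This function is $O(d)$-Lipschitz in $x$, and $|f|\le\sqrt2$.
By~\eqref{eq:lap} and $\psi(2\la|x|)\le m_0$, we also have $(n-1)\E|f(x,X_2)|^2\le2$.
So Lemma~\ref{lem:conc} applies with $b=2$.
The mean of the vector part of $f$ is parallel to $x$ by symmetry, and the truncation has no effect on the summands when $x$ is admissible.
Hence whp, for all admissible $x=ru$,
\[
\Big|\sum_{j\ge2}(1,X_j)e^{\la d\ip x{X_j}}-M(r)\big(1,g_d(r)u\big)\Big|\le2d^4e^{\la dr(m_0+2\de)}\le\frac sd,
\]
where $s:=e^{\la d\ip x{X_1}}\ge e^{\la dr(m-2/d)}$.
On this event,
\begin{equation}\label{eq:T}
T(x)=\frac{M(r)g_d(r)u+s\zeta'}{M(r)+s(1+\omega)}\qquad\text{with }\zeta'\in B(X_1,1/d)\text{ and }|\omega|\le1/d.
\end{equation}
The rest of the argument is deterministic.

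\smallskip\noindent\textbf{Step 2: Invariance.}
By~\eqref{eq:T}, the vector $T(x)$ is a positive multiple of $x_0+a\zeta+\theta\zeta'$, where
\[
\theta:=\frac{s\,|x_0+a\zeta|}{M(r)g_d(r)}\ge\frac1{2ne^{\la d}}.
\]
By convexity, $a\zeta+\theta\zeta'=(a+\theta)\zeta''$ with $\zeta''\in B(X_1,1/d)$.
We always have $|T(x)|\le1$, and by~\eqref{eq:T} and~\eqref{eq:g},
\[
|T(x)|\ge\ip{T(x)}u\ge\min\Big\{g_d(r),\frac{m-3/d}{1+1/d}\Big\}\ge r_0.
\]
So $T(x)$ is admissible with coefficient $a+\theta$.
The cue is admissible with coefficient $0$.
Hence all iterates $T^k(x_0)$ are admissible, with coefficients $a_k$ that tend to infinity as $k\to\infty$.

\smallskip\noindent\textbf{Step 3: Recall.}
If $a\ge d$, then $|u-X_1|=O(1/d)$.
By~\eqref{eq:lap},
\[
M(r)/s\le\exp\big(\la dr(\psi(\la r_0)+\de-1+o(1))\big),
\]
which is exponentially small.
Then~\eqref{eq:T} gives $|T(x)-X_1|=O(1/d)$.
This applies to all sufficiently late iterates, so $\pi_d(m)\to1$.

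\smallskip\noindent\textbf{Step 4: The time of recall.}
Suppose that $m<\psi(\la)$.
There is a constant $\bar a>0$ such that $\ip u{X_1}\le(m+\psi(\la))/2$ whenever $a\le\bar a$.
By~\eqref{eq:lap} and $\psi(\la r)\ge\psi(\la)$, the increment $\theta$ is then at most $e^{-2cd}$ for some $c>0$.
Hence $a_k\le\bar a$ for all $k\le e^{cd}$.
For these $k$ we have $|T^k(x_0)-X_1|\ge\sqrt{1-\psi(\la)^2}$, which exceeds $\e$ if $\e$ is small.
\end{proof}

\end{document}
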